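# A short proof of the minimax rates for linear functionals in the linearised Darcy problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Chang and Hu determined the minimax rate for a smooth linear functional of the conductivity in the linearised Darcy problem. It depends on an effective dimension $T$ and has an elbow at $T=4$. We give a short, self-contained proof of their theorem in full generality. We show that the squared risk is comparable to one weighted Fourier integral of the solution $w$ of a transport equation. We then show that $w$ is either smooth or has Fourier mass of exact order $r^{-T}$ at frequency $r$. All the rates follow by summing a geometric series. No normal form is used, and one estimator and one pair of hypotheses serve in every regime.

## 1. The theorem

### Setting

Let $\mathcal O\subset\mathbb R^d$, $d\ge2$, be a bounded connected smooth domain. Let $f,g\in C^\infty(\overline{\mathcal O})$ be strictly positive, and let $u=u_f$ solve
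$$\operatorname{div}(f\nabla u)=g\ \text{ in }\mathcal O,\qquad u=0\ \text{ on }\partial\mathcal O .$$
Assume that $u$ has exactly one critical point $x_*\in\mathcal O$, a nondegenerate minimum. Let $\lambda$ be the largest eigenvalue of $D^2u(x_*)$, and put
$$b=\lambda^{-1}\nabla u,\qquad H=Db(x_*),\qquad T=\operatorname{tr}H,\qquad L=\lambda^{-1}\operatorname{div}(f\nabla\,\cdot\,).$$
Thus $0<H\le I$, and we rotate the coordinates so that $He_1=e_1$. The number $T$ is the *effective dimension*.

The derivative of $f\mapsto u_f$ is $Ah=-L^{-1}\operatorname{div}(hb)$, where $L^{-1}$ is the Dirichlet inverse. By Green's formula,
$$\langle Ah,L\varphi\rangle=\langle h,b\cdot\nabla\varphi\rangle,\qquad h\in L^2(\mathcal O),\quad\varphi\in H^2(\mathcal O)\cap H^1_0(\mathcal O).\tag{1}$$

Fix $s\ge0$, $\eta>0$ and a nonzero $\psi\in C_c^\infty(\mathcal O)$. For $N\ge2$ we observe
$$Y=Ah+N^{-1/2}\mathbb W,\qquad \|h\|_{H^s(\mathcal O)}\le\eta,$$
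where $\mathbb W$ is Gaussian white noise on $L^2(\mathcal O)$. Let $\mathfrak R_N$ be the minimax risk for $\langle h,\psi\rangle$ over all measurable estimators. The risk may be either the mean absolute error or the root mean squared error. We prove lower bounds for the first and upper bounds for the second, so every statement holds for both.

Call $\psi$ *regular* if $A^*z=\psi$ for some $z\in L^2(\mathcal O)$. Every nonstationary orbit of $b$ runs from $x_*$ to $\partial\mathcal O$. The compatibility condition is:

**(C)** $\psi(x_*)=0$, and the time integral of $\psi$ is the same along all these orbits.

**Theorem** (Liu–Chang–Hu [1, Theorem 3.1]). *With constants independent of $N$,*
$$\mathfrak R_N\asymp\begin{cases}N^{-1/2}&\text{if (C) holds or }T>4,\\[2pt] \sqrt{(\log N)/N}&\text{if (C) fails and }T=4,\\[2pt] N^{-(2s+T)/(4s+8)}&\text{if (C) fails and }T<4.\end{cases}$$
*Moreover, $\psi$ is regular if and only if (C) holds or $T>4$.*

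**Notation.** We write $\|\cdot\|$ for the $L^2$ norm and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The Fourier transform is unitary, and $\|a\|_{H^\sigma}=\|\langle\xi\rangle^\sigma\hat a\|$ is the Sobolev norm on $\mathbb R^d$. The space $H^s(\mathcal O)$ consists of restrictions, with the quotient norm. Functions with compact support in $\mathcal O$ are extended by zero.

### Two propositions that imply it

Extend $b$ to a compactly supported smooth field on $\mathbb R^d$, and let $X_t$ be the flow of $-b$. Define
$$U_tq=q\circ X_{-t},\qquad w=-\int_0^\infty U_t\psi\,dt.\tag{2}$$
Lemma 2 shows that $w$ is a compactly supported $L^2$ solution of $b\cdot\nabla w=\psi$.

**Proposition A (risk formula).** *We have $\mathfrak R_N\asymp\rho_N$, where*
$$\rho_N^2=\int_{\mathbb R^d}m(\xi)\,|\hat w(\xi)|^2\,d\xi,\qquad m(\xi)=\min\{N^{-1}\langle\xi\rangle^4,\ \langle\xi\rangle^{-2s}\}.$$

**Proposition B (dichotomy).** *If (C) holds, then $w\in C_c^\infty(\mathcal O)$. If (C) fails, there is $B>1$ such that*
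$$\int_{r\le\langle\xi\rangle<Br}|\hat w(\xi)|^2\,d\xi\asymp r^{-T}\qquad\text{for all }r\ge1.$$

*Proof of the Theorem.* Since $w\ne0$ and $m\ge N^{-1}\langle\xi\rangle^{-2s}$, we always have
$$\rho_N\gtrsim N^{-1/2}.\tag{3}$$
If (C) holds, then also $\rho_N\le N^{-1/2}\|w\|_{H^2}\lesssim N^{-1/2}$.

Suppose (C) fails. The two weights in $m$ are equal when $\langle\xi\rangle$ equals
$$R=N^{1/(2s+4)}.$$
Summing over the shells $B^i\le\langle\xi\rangle<B^{i+1}$, $i\ge0$, gives
$$\rho_N^2\asymp\frac1N\sum_{B^i\le R}B^{(4-T)i}+\sum_{B^i>R}B^{-(2s+T)i}.$$
The second sum is of order $R^{-2s-T}=N^{-1}R^{4-T}$. Hence $N\rho_N^2$ is of order $1$, $\log N$ or $R^{4-T}$ according as $T>4$, $T=4$ or $T<4$. These are the stated rates.

If (C) holds or $T>4$, Proposition B gives $w\in H^2$, and then $A^*Lw=\psi$ by (1). Conversely, if $A^*z=\psi$, the estimator $Y(z)$ is unbiased with variance $\|z\|^2/N$. The rates just proved then force (C) or $T>4$. ∎

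### Previous work and what is new

The general theory of linear functionals in Gaussian noise reduces the risk to a modulus of continuity (Ibragimov and Khas'minskii [2], Donoho [3]), which must then be computed. For the Darcy problem, Nickl and Paternain [4] used the transport equation to show that many smooth functionals are not regular. The sharp rates are due to Liu, Chang and Hu, and to our knowledge theirs is the only previous proof. It takes fourteen lemmas and propositions [1, Sections S2 and S5], treating quadratic potentials first and general ones afterwards.

What is new here is the proof, together with Proposition A and the lower bound in Proposition B. The steps compare as follows.

| Step | In [1] | Here |
|---|---|---|
| Geometry near $x_*$ | Sternberg–Chen resonant normal form, and estimates for its flow | Convergence of $e^{-t}(DX_t)^{-1}$, by Grönwall's inequality |
| Fourier upper bound | Derivatives of the exit time, and finite differences on flow shells | Split the integral (2) at $t=\log r$ |
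| Nondegeneracy | Liouville and removable singularity theorems, with an exceptional planar case | Polynomial interpolation on lines |
| Bias | Frequency decomposition of a commutator kernel, with cutoff errors | The Leibniz rule |
| Lower bounds | Three constructions, one of them superposing $\log N$ scales | One alternative, built from $m\hat w$ |
| Regularity criterion | Separate uniqueness and divergence arguments | Read off from the rates and Proposition B |

We keep several ideas from [1]: the contraction estimate in Lemma 1(a), the singular part $F$ of $w$ and its study along the fastest direction, the transport inverse in Lemma 3, and the view of the bias as a commutator. The last goes back to Friedrichs [5], and recovery of the conductivity along characteristics to Richter [6]. Splitting (2) is a standard device of real interpolation [7].

All of these ingredients are proved below. We take for granted only textbook facts: the maximum principle and Hopf's lemma, $H^2$ regularity for $L$, basic Sobolev space and ODE theory, and Pinsker's inequality.

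## 2. The flow

Since $g>0$, the maximum principle and Hopf's lemma show that $u<0$ in $\mathcal O$ and that $b$ points strictly outward on $\partial\mathcal O$. Hence $X_t(\mathcal O)\subset\mathcal O$ for $t\ge0$, and an orbit of $b$ that leaves $\mathcal O$ never returns. Below, $C^k$ means $C^k(\overline{\mathcal O})$, and constants are independent of $t\ge0$. Put
$$M_t=e^{-t}(DX_t)^{-1},\qquad j_t=e^{Tt}\det DX_t .$$

**Lemma 1.**

*(a) There is $\mu>0$ such that $\|a\circ X_t-a(x_*)\|_{C^k}\le C_{a,k}\,e^{-\mu t}$ for all $a\in C^\infty(\overline{\mathcal O})$ and all $k$.*

*(b) As $t\to\infty$, $M_t$ and $j_t$ converge in every $C^k$ to limits $M$ and $j$. Moreover $j>0$ on $\overline{\mathcal O}$ and $M(x_*)e_1=e_1$.*

*Proof.* (a) On $\overline{\mathcal O}$, the functions $V=u-u(x_*)$ and $|b|^2$ are positive except at $x_*$. By nondegeneracy and compactness, both are comparable to $|x-x_*|^2$. Thus, for some $\mu>0$,
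$$\tfrac d{dt}V(X_t)=-\lambda|b(X_t)|^2\le-2\mu V(X_t),$$
and so $|X_t-x_*|\lesssim e^{-\mu t}$. Decrease $\mu$ so that $H>2\mu I$. Then $Db(X_t)\ge2\mu I$ on $\overline{\mathcal O}$ for large $t$.

For $|\alpha|\ge1$, the derivative $y=\partial^\alpha X_t$ satisfies $\dot y=-Db(X_t)y+\Gamma_\alpha$. Here $\Gamma_\alpha=0$ if $|\alpha|=1$. Otherwise $\Gamma_\alpha$ is a sum of products of derivatives of $X_t$ of orders $1,\dots,|\alpha|-1$, with bounded coefficients. By induction on $|\alpha|$, we get $\frac d{dt}|y|\le-2\mu|y|+Ce^{-\mu t}$ for large $t$, and hence $|y|\lesssim e^{-\mu t}$. The chain rule gives (a).

(b) By (a), $E_t=Db(X_t)-H$ is $O(e^{-\mu t})$ in every $C^k$. Liouville's formula gives $j_t=\exp(-\int_0^t\operatorname{tr}E_\sigma\,d\sigma)$, which proves the claims about $j_t$.

Next, $\dot M_t=M_t(H-I+E_t)$ and $M_0=I$, so
$$M_t=e^{t(H-I)}+\int_0^tM_\sigma E_\sigma\,e^{(t-\sigma)(H-I)}\,d\sigma .$$
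Since $H-I$ is symmetric and nonpositive, $e^{t(H-I)}$ is bounded and converges as $t\to\infty$. Therefore
$$\|M_t\|_{C^k}\le C+C\int_0^te^{-\mu\sigma}\|M_\sigma\|_{C^k}\,d\sigma .$$
By Grönwall's inequality $M_t$ is bounded in $C^k$, and by dominated convergence it converges in $C^k$. Finally $E_t(x_*)=0$, so $M_t(x_*)e_1=e^{t(H-I)}e_1=e_1$. ∎

Let $Z_{i,t}=(M_te_i)\cdot\nabla$. The chain rule and the change of variables formula read
$$(\partial_ia)\circ X_t=e^tZ_{i,t}(a\circ X_t),\qquad \int_{X_t(\mathcal O)}a=e^{-Tt}\int_{\mathcal O}(a\circ X_t)\,j_t.\tag{4}$$
Fix $q\in C_c^\infty(\mathcal O)$. Iterating the first identity with $a=U_tq$ shows that $|\partial^\alpha U_tq|\lesssim e^{|\alpha|t}$. By the second, the support $X_t(\operatorname{supp}q)$ of $U_tq$ has volume $O(e^{-Tt})$. Hence
$$\|U_tq\|_{H^k}\le C_{q,k}\,e^{(k-T/2)t},\qquad k=0,1,2,\dots\tag{5}$$
Because $X_t$ is a flow, we also have
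$$\partial_tU_tq=b\cdot\nabla U_tq=U_t(b\cdot\nabla q).\tag{6}$$

**Lemma 2.**

*(a) The function $w$ lies in $L^2$, has compact support in $\mathcal O$, and is smooth away from $x_*$. It solves $b\cdot\nabla w=\psi$ in distributions on $\mathbb R^d$. In particular $w\neq0$.*

*(b) There is $v\in C^\infty(\overline{\mathcal O})$ such that, uniformly on $\mathcal O\setminus\{x_*\}$ and with all derivatives,*
$$w\circ X_t+t\,\psi(x_*)\longrightarrow F:=w-v\qquad(t\to\infty).$$

*(c) If (C) holds, then $w\in C_c^\infty(\mathcal O)$. If $w$ extends continuously to $x_*$, then (C) holds.*

*Proof.* (a) By (5), the integral (2) converges in $L^2$. Since $u$ decreases along $X_t$, every $U_t\psi$ with $t\ge0$ is supported in the compact set $\{u\le\max_{\operatorname{supp}\psi}u\}\subset\mathcal O$. These supports shrink to $x_*$, so near any other point (2) is an integral over a finite interval, and is smooth. By (6),
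$$b\cdot\nabla\Big(-\int_0^tU_\sigma\psi\,d\sigma\Big)=\psi-U_t\psi,$$
and the right side tends to $\psi$ in $L^2$.

(b) The definition gives $w\circ X_t=w-\int_0^t\psi\circ X_\sigma\,d\sigma$. Take $v=\int_0^\infty(\psi\circ X_\sigma-\psi(x_*))\,d\sigma$, which converges in every $C^k$ by Lemma 1(a).

(c) If $\psi(x_*)=0$, then $-F(x)=\int_{-\infty}^\infty\psi(X_tx)\,dt$ is the integral of $\psi$ along the orbit through $x$. So (C) says exactly that $\psi(x_*)=0$ and $F$ is constant. In that case $w=v+F$ is smooth. If $w$ extends continuously to $x_*$, then $w\circ X_t$ tends to the constant $w(x_*)$. By (b), this forces $\psi(x_*)=0$ and $F\equiv w(x_*)$. ∎

**Lemma 3.** *For every $q\in H^s(\mathcal O)$ there is $h$ with*
$$\|h\|_{H^s(\mathcal O)}\le C\|q\|_{H^s(\mathcal O)},\qquad\operatorname{div}(hb)=-q,\qquad\langle h,\psi\rangle=\langle q,w\rangle,$$
*where $C$ does not depend on $q$.*

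*Proof.* Put $h_t=e^{-Tt}j_t\,(q\circ X_t)$ on $\mathcal O$. Since $j_t$ is bounded below, (4) shows that composition with $X_t$ has norm $O(e^{Tt/2})$ on $L^2(\mathcal O)$. The derivatives of $X_t$ and $j_t$ are bounded uniformly in $t$. Hence
$$\|h_t\|_{H^s(\mathcal O)}\lesssim e^{-Tt/2}\|q\|_{H^s(\mathcal O)}$$
for integer $s$ by the chain rule, and for all $s\ge0$ by interpolation. So $h=-\int_0^\infty h_t\,dt$ satisfies the norm bound.

By (4), for $\varphi\in C_c^\infty(\mathcal O)$,
$$\langle h,\varphi\rangle=-\int_0^\infty\langle q,U_t\varphi\rangle\,dt .$$
Taking $\varphi=\psi$ gives $\langle h,\psi\rangle=\langle q,w\rangle$. Replacing $\varphi$ by $b\cdot\nabla\varphi$ and using (5) and (6) gives $\langle h,b\cdot\nabla\varphi\rangle=\langle q,\varphi\rangle$, that is, $\operatorname{div}(hb)=-q$. ∎

## 3. Proof of Proposition A

Fix $\zeta\in C_c^\infty(\mathcal O)$ equal to one near $\operatorname{supp}w$.

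**Lower bound.** Define a real function $a$ by $\hat a=m\hat w/\rho_N$. By the definitions of $m$ and $\rho_N$,
$$\|a\|_{H^s}\le1,\qquad\|a\|_{H^{-2}}\le N^{-1/2},\qquad\langle a,w\rangle=\rho_N .$$
Lemma 3 with $q=\zeta a$ gives $h$ with
$$\|h\|_{H^s(\mathcal O)}\lesssim1,\qquad Ah=L^{-1}(\zeta a),\qquad\langle h,\psi\rangle=\rho_N .$$
Since $L^{-1}$ is symmetric and maps $L^2(\mathcal O)$ boundedly into $H^2(\mathcal O)$,
$$\|L^{-1}(\zeta a)\|=\sup_{\|z\|\le1}\langle a,\zeta L^{-1}z\rangle\lesssim\|a\|_{H^{-2}}\le N^{-1/2}.\tag{7}$$

Choose $c>0$, independent of $N$, so that $\|ch\|_{H^s(\mathcal O)}\le\eta$ and $N\|cAh\|^2\le1$. The laws $\mathbb P_0$ and $\mathbb P_{ch}$ of $Y$ have Kullback–Leibler divergence $\frac N2\|cAh\|^2\le\frac12$. By Pinsker's inequality their total variation distance is at most $\frac12$. So every estimator $\hat\ell$ satisfies
$$\mathbb E_0|\hat\ell|+\mathbb E_{ch}|\hat\ell-c\rho_N|\ \ge\ c\rho_N\int\min(d\mathbb P_0,d\mathbb P_{ch})\ \ge\ c\rho_N/2 .$$
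Hence $\mathfrak R_N\ge c\rho_N/4$.

**Upper bound.** Recall that $R=N^{1/(2s+4)}$. Fix an integer $n$ with $2n\ge s+2$, and set
$$P=R^{-2n}(1-\Delta)^n,\qquad\tilde w=(1+P)^{-1}w\quad\text{on }\mathbb R^d.$$
With $\theta=\langle\xi\rangle/R$, the symbol of $P$ is $p=\theta^{2n}$, and $N^{-1}\langle\xi\rangle^4=\theta^{2s+4}\langle\xi\rangle^{-2s}$. We have $p^2\ge\theta^{2s+4}$ when $\theta\ge1$, and $p^2\le\theta^{2s+4}$ when $\theta\le1$. In both cases
$$\frac{N^{-1}\langle\xi\rangle^4}{(1+p)^2}\le m,\qquad\frac{p^2\langle\xi\rangle^{-2s}}{(1+p)^2}\le m .$$
Therefore
$$N^{-1/2}\|\tilde w\|_{H^2}\le\rho_N,\qquad\|P\tilde w\|_{H^{-s}}\le\rho_N.\tag{8}$$

We use the estimator $Y(z)$ with $z=L(\zeta\tilde w)$. By (8), its standard deviation is $N^{-1/2}\|z\|\lesssim\rho_N$.

Write $G\varphi=b\cdot\nabla(\zeta\varphi)$, so that $Gw=\psi$. By (1), the bias is $\langle h,G\tilde w-\psi\rangle$. Since $G\tilde w-\psi$ has compact support in $\mathcal O$, the bias is at most $\eta\|\psi-G\tilde w\|_{H^{-s}}$ in absolute value. Applying $G$ to $(1+P)\tilde w=w$ and rearranging gives
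$$(1+P)(\psi-G\tilde w)=P\psi+[G,P]\tilde w .$$
By the Leibniz rule, $[G,(1-\Delta)^n]$ is a differential operator of order at most $2n$ with $C_c^\infty$ coefficients. Thus
$$\|[G,P]\tilde w\|_{H^{-s}}\lesssim R^{-2n}\|\tilde w\|_{H^{2n-s}}=\|P\tilde w\|_{H^{-s}}\le\rho_N .$$
Also $\|P\psi\|_{H^{-s}}\lesssim R^{-2n}\le N^{-1/2}\lesssim\rho_N$ by (3). Since $(1+P)^{-1}$ is a contraction on $H^{-s}$, the bias is $O(\rho_N)$, uniformly in $h$. So the root mean squared error is $O(\rho_N)$. ∎

## 4. Proof of Proposition B

If (C) holds, the claim is Lemma 2(c). Assume that (C) fails, and fix an integer $k>T/2$. For an interval $J$, let $w_J$ be the function with Fourier transform $\hat w\,\mathbf 1_{\{\langle\xi\rangle\in J\}}$.

**Step 1: the upper bound.** For $r\ge1$, split the integral (2) at $t=\log r$. By (5), this gives $w=w'+w''$ with
$$\|w'\|_{H^k}\lesssim\int_0^{\log r}e^{(k-T/2)t}\,dt\lesssim r^{k-T/2},\qquad\|w''\|\lesssim\int_{\log r}^\infty e^{-Tt/2}\,dt\lesssim r^{-T/2}.$$
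Each of $r^{-k}\|w_{[1,r)}\|_{H^k}$ and $\|w_{[r,\infty)}\|$ is at most $r^{-k}\|w'\|_{H^k}+\|w''\|$. Hence
$$\|w_{[1,r)}\|_{H^k}\lesssim r^{k-T/2},\qquad\|w_{[r,\infty)}\|\lesssim r^{-T/2}.\tag{9}$$
The second estimate contains the upper bound of the proposition.

**Step 2: a nonvanishing derivative.** Let $Z=(Me_1)\cdot\nabla$ be the limit of the fields $Z_{1,t}$. We claim that $Z^kF$ is not identically zero on $\mathcal O\setminus\{x_*\}$.

By Lemma 1(b), $Z$ is smooth and does not vanish at $x_*$. So there are smooth coordinates $(\tau,y)\in(-\delta,\delta)\times(-\delta,\delta)^{d-1}$, centred at $x_*$, in which $Z=\partial_\tau$. If the claim were false, then for each $y\ne0$ the function $F(\cdot,y)$ would be a polynomial of degree less than $k$. Choose distinct nonzero nodes $\tau_1,\dots,\tau_k\in(-\delta,\delta)$, with Lagrange polynomials $\ell_1,\dots,\ell_k$. Then
$$F(\tau,y)=\sum_{i=1}^k\ell_i(\tau)\,F(\tau_i,y)$$
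for $y\ne0$. Since $d\ge2$, this holds for all $(\tau,y)\ne(0,0)$ by continuity. The right side is smooth on the whole box, because the nodes are nonzero. So $w=F+v$ extends continuously to $x_*$, and (C) holds by Lemma 2(c). This contradiction proves the claim.

**Step 3: the lower bound.** By Step 2 and $j>0$, there is $q\in C_c^\infty(\mathcal O\setminus\{x_*\})$ with $\int qj\,Z^kF\ne0$. The function $w$ is smooth near the support of $U_tq$, and $Z_{1,t}$ annihilates constants. So (4), Lemma 1(b) and Lemma 2(b) give
$$e^{(T-k)t}\langle\partial_1^kw,U_tq\rangle=\int_{\mathcal O}q\,j_t\,Z_{1,t}^k(w\circ X_t)\ \longrightarrow\ \int_{\mathcal O}qj\,Z^kF\ne0 .$$
Put $\varphi_r=r^{T/2-k}\,\partial_1^kU_{\log r}q$. By this limit and (5), there is $r_0>1$ such that for $r\ge r_0$,
$$|\langle w,\varphi_r\rangle|\gtrsim r^{-T/2},\qquad\|\varphi_r\|\lesssim1,\qquad\|\varphi_r\|_{H^{-k}}\lesssim r^{-k}.$$

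Let $r\ge K\ge r_0$, and split $w$ at the frequencies $r/K$ and $Kr$. By (9), with constants independent of $r$ and $K$,
$$\begin{aligned}r^{-T/2}&\lesssim r^{-k}\|w_{[1,r/K)}\|_{H^k}+\|w_{[r/K,Kr)}\|+\|w_{[Kr,\infty)}\|\\&\lesssim\|w_{[r/K,Kr)}\|+\big(K^{T/2-k}+K^{-T/2}\big)\,r^{-T/2}.\end{aligned}$$
Fix $K$ so large that the last term can be absorbed on the left. Then $\|w_{[r/K,Kr)}\|\gtrsim r^{-T/2}$ for all $r\ge K$. Replacing $r$ by $Kr$ gives the lower bound with $B=K^2$. ∎

This completes the proof of the Theorem.

## 5. The nonlinear lower bounds

The same alternative also gives the nonlinear lower bounds of [1, Theorem 3.3(b),(c)]. The other nonlinear results of [1] are separate statements and are not treated here.

**Corollary.** *Let $s>d/2$. Suppose we observe $u_{f+h}+N^{-1/2}\mathbb W$, where $\|h\|_{H^s(\mathcal O)}\le\eta$ and $\inf(f+h)>0$. Then the minimax risk for $\int(f+h)\psi$ is at least a constant times the rate in the Theorem.*

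*Proof.* Take $a$ and $h$ from the lower bound in Section 3. Since $s>d/2\ge1$, the space $H^s(\mathcal O)$ embeds in $L^\infty$, and multiplication is continuous from $H^s(\mathcal O)\times H^1(\mathcal O)$ to $H^1(\mathcal O)$. So for small $c>0$, independent of $N$, we have $\inf(f+ch)>0$, and
$$L_c=\lambda^{-1}\operatorname{div}\big((f+ch)\nabla\,\cdot\,\big):\ H^2(\mathcal O)\cap H^1_0(\mathcal O)\to L^2(\mathcal O)$$
is a small perturbation of $L$. It is symmetric, and by a Neumann series its inverse is bounded uniformly in $N$ and $c$.

Subtracting the two Darcy equations gives
$$u_{f+ch}-u_f=-cL_c^{-1}\operatorname{div}(hb)=cL_c^{-1}(\zeta a).$$
The argument for (7), with $L_c$ in place of $L$, shows that $\|u_{f+ch}-u_f\|\lesssim cN^{-1/2}$. The two values of the functional differ by $c\rho_N$, so the two-point argument of Section 3 applies unchanged. ∎
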